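# Proof of a correlated insulator of attractive fermions in a one-dimensional lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study spin-1/2 fermions with attractive contact interactions in a continuous one-dimensional lattice potential, at two atoms per site. We prove that an arbitrarily weak sinusoidal lattice makes the gas insulating at all sufficiently strong attractions, and we determine the limiting charge gap exactly. We also prove that, above a fixed lattice depth, the gas is insulating at every attraction, from free atoms to tightly bound dimers. In both cases the response to a flux decays at least as a stretched exponential of the length. The proofs apply to the microscopic Hamiltonian and use neither bosonization nor the Bethe ansatz. Intermediate attraction in a shallow lattice remains open.

## I. Introduction

A lattice and an attractive interaction have opposite effects on a Fermi gas with two atoms per site. The lattice opens a band gap, while the attraction favors a superfluid of pairs. In two and three dimensions, mean-field theory predicts that strong pairing wins [1]. In one dimension the pairs form a Luther-Emery liquid, which even a weak commensurate lattice is expected to pin [2].

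Lebrat *et al.* [3] tested this with lithium atoms in a quantum wire. Their conductance minimum survived up to resonant interactions. They accounted for it qualitatively by bosonizing the Gaudin-Yang model and simulating the resulting classical field equation. That the microscopic model is an insulator has, to our knowledge, remained a prediction of low-energy theory.

Existing exact results do not settle the question. The Bethe ansatz gives the Luther-Emery spectrum and the limit of impenetrable dimers, but only without a lattice [4]. Stability theorems for band insulators require weak interactions [5], including a recent one that is uniform in the discretization [6]. The fermionic Lee-Yang theorem [7] implies a gap for the attractive Hubbard model in a staggered potential, but relies on a bipartite structure that the continuum lacks. Grover's charge gap [8] concerns the repulsive Hubbard model at strong coupling. Here the interaction is singular, its binding energy diverges, and the lattice gap may be arbitrarily small.

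We prove the insulating behavior in this regime, and across the entire crossover in a deep lattice. The argument has two parts. First, every low-energy state looks locally like a filled band. Second, an excess charge could be located by weak measurements of small total energy cost, and would then contradict the first part. (A preprint by Teufel, which we know only from its mention in Ref. [6], also relates the local determination of low-energy states to gaps, in spin chains.)

Section II defines the model and Section III states the results. Section IV reduces local questions to finite boxes, and Section V derives a criterion for insulation. Sections VI and VII verify it for weak and deep lattices, and Section VIII concludes. The appendices prove the technical lemmas.

## II. Setup

We set $\hbar=2m=1$ and take unit lattice spacing, so the recoil energy is $E_r=\pi^2$. The $N=N_\uparrow+N_\downarrow$ atoms have positions $x_i$ (spin up) and $y_j$ (spin down). For coupling $g_1=-2c\le0$, define

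$$Q=-\nabla^2-2c\sum_{i,j}\delta(x_i-y_j)+\frac{c^2}{4}N,\qquad K=Q+\sum_{\rm atoms}V-\mu N. \tag{1}$$

This is the model of Ref. [3], with the chemical potential $\mu$ measured from the dimer threshold. The potential $V$ is continuous and has period one.

The atoms live on a ring of $L$ cells with boundary twists $\theta=(\theta_\uparrow,\theta_\downarrow)$. Let $E_0$ be the minimum of $K$ over all twists and atom numbers, and put $G=K-E_0\ge0$. We write $G(\Phi)$ and $G(\Xi,\Phi)$ for its quadratic and sesquilinear forms. The positive constants $C$ and $\kappa$ may change from line to line and never depend on $L$.

In each number sector the lowest energy occurs at $\theta_{0,\sigma}=\pi(N_\sigma-1)$. There the ground state $\Psi_0$ is positive on ordered configurations. For every twist, the ground-state representation gives

$$G(\Phi)=\|D\Phi\|^2+e\|\Phi\|^2,\qquad D=\nabla-\nabla\ln\Psi_0,\quad e\ge0. \tag{2}$$

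We call the gas *insulating with gap $\delta$* if the following hold for all large $L$:

1. $G\ge\delta$ for every twist, in every sector other than $N_\uparrow=N_\downarrow=L$.
2. In that sector, the lowest eigenvalue of $G$ is at most $C|\theta-\theta_0|^2e^{-\kappa\sqrt L}$.

The first property is a charge gap. The second is Kohn's criterion [9], and implies a vanishing Drude weight.

## III. Band and pair gaps

The Bloch Hamiltonians of a dimer and of a free atom are

$$h_\infty=-\tfrac12\partial^2+2V-2\mu,\qquad h_0=-\partial^2+V-\mu .$$

**Theorem 1 (any lattice depth).**

(a) Suppose that zero lies in the first gap of $h_\infty$, and let $0<\delta<{\rm dist}(0,{\rm spec}\,h_\infty)$. Then the gas is insulating with gap $\delta$ for all sufficiently large $c$. As $c\to\infty$, the interval of $\mu$ with two atoms per site converges to the interval on which zero lies in this gap.

(b) The same holds with $h_0$ in place of $h_\infty$ as $c\to0$.

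(c) Let the lattice occupy only $M$ consecutive cells. Let the rest of the ring form leads of any length, with any potential bounded by a fixed constant. In regimes (a) and (b), with thresholds that also depend on this constant, the grand-canonical ground energy varies with $\theta$ by at most $Ce^{-\kappa\sqrt M}$.

**Theorem 2 (any attraction).** Let $V=V_l\sin^2\pi x$. There are absolute constants $V_*$ and $\kappa>0$ with the following property. For all $V_l\ge V_*$ and all $c\ge0$, the gas is insulating with gap $\kappa\sqrt{V_l}$ throughout an interval of $\mu$ of length $\kappa\sqrt{V_l}$.

The first band gap $E_g(V_l)$ of the sinusoidal lattice is open for every $V_l>0$ [10]. Theorem 1 therefore applies to arbitrarily weak lattices. The width of the plateau in $\mu$ tends to $E_g(V_l)$ at weak attraction and to $E_g(4V_l)/4$ at strong attraction.

The Mathieu series gives $E_g/E_r=2q-q^3/32+\dots$ with $q=V_l/4E_r$. At the depth $V_l=1.09E_r$ of Ref. [3], the two widths are $0.544E_r$ and $0.535E_r$. Their near equality is consistent with the weak dependence on interactions seen there.

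## IV. Dimers and walls

Dimer wavefunctions are embedded into the atomic Hilbert space by the contraction

$$(J\varphi)(X,Y)=\varphi(z_1,\dots,z_n)\prod_if_c(x_i-y_i),\qquad f_c(r)=\sqrt{c/2}\;e^{-c|r|/2}.$$

Here $X$ and $Y$ are ordered, $z_i=(x_i+y_i)/2$, and all atoms are restricted to the interval considered. Appendix A proves the following statements on the line.

**Lemma 1.**

(a) $Q\ge0$. There is also a constant $\kappa>0$, independent of $c$, with this property. If $N\ge1/\kappa$, and on average at most $\kappa N$ atoms lie outside an interval of length $R$, then $\langle Q\rangle\ge\kappa N^3/R^2$.

(b) Fix the atom numbers and let $c\to\infty$. If $N_\uparrow\ne N_\downarrow$, then $Q\ge\kappa_Nc^2$. Otherwise, every tight normalized sequence with bounded $\langle Q\rangle$ has a subsequence with $\|\Psi_c-J\varphi\|\to0$. The function $\varphi\in H^1$ vanishes when two dimers meet, and $\liminf Q(\Psi_c)\ge\frac12\|\nabla\varphi\|^2$.

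(c) If $\varphi$ is smooth and compactly supported away from collisions, there are $\Psi_c$ with $\Psi_c-J\varphi\to0$ and $Q\Psi_c+\frac12J\nabla^2\varphi\to0$.

Let $K_\Lambda$ denote (1) in a Dirichlet box $\Lambda$, and let $E_\Lambda\le0$ be its minimum over atom numbers. Lemma 1 provides compactness, a lower bound and matching trial states, and part (a) excludes large $N$. Hence $K_\Lambda$ converges through $J$, in the norm resolvent sense, to the Hamiltonian $K_\infty$ of impenetrable dimers. These are equivalent to free fermions with Hamiltonian $h_\infty$ [11].

The convergence is uniform in the endpoints of $\Lambda$, since these may vary along the sequence. For $c\to0$ the same holds with $J=1$ and two species of free fermions, because the contact term is form-bounded at fixed $N$.

Next we insert walls at a cost that does not depend on $c$. Appendix B proves:

**Lemma 2.** For any window of length $1/4$ there are real Lipschitz functions $\chi_t$ of the atom positions, with $t$ in the window, such that $\int\chi_t^2dt=1$ and $\chi_t=0$ whenever an atom is at $t$. They are $C^1$ elsewhere and independent of spin. They depend only on the $n$ atoms within $1/8$ of the window, and

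$$W:=\int|\nabla\chi_t|^2dt\le C(1+n)^2 .$$

Use two windows, with $t=(t_1,t_2)$ and the product of the two functions, and define the isometry $\mathcal U\Phi=(\chi_t\Phi)_t$. The IMS localization formula [12] reads

$$G(\mathcal U\Xi,\mathcal U\Phi)=G(\Xi,\Phi)+\langle\Xi,W\Phi\rangle. \tag{3}$$

The walls decouple $\Lambda=[t_1,t_2]$ from the rest of the ring. Since $E_0$ is at most the sum of the two separate minima,

$$\int dt\,\langle\chi_t\Phi,(K_\Lambda-E_\Lambda)\chi_t\Phi\rangle\le\langle\Phi,(G+W)\Phi\rangle. \tag{4}$$

Let $n_j$ count the atoms in $[j-\frac12,j+\frac12]$, and place the windows immediately on either side of this cell. For bounded $V$ and $\mu$, Lemma 1(a) gives $K_\Lambda-E_\Lambda\ge\kappa N_\Lambda^3-C$. By (4), the number $m=\max_j\langle n_j^3\rangle$ obeys $\kappa m\le\langle G\rangle+C(1+m^{2/3})$. Therefore

$$n_j^3\le C(1+G), \tag{5}$$

uniformly in $c$.

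## V. A criterion for insulation

Define the counting field $\zeta(x)=N_\uparrow([0,x])-x$, continued periodically around the ring. Its block averages are

$$m_\ell(y)=\frac1\ell\int_y^{y+\ell}\zeta(x)\,dx,\qquad y,\ell\in\mathbb Z .$$

In an insulator, $m_\ell$ should lock to $p+\mathbb Z$ for some constant $p$. Let $S_\ell(y)\in[0,\frac12]$ be the largest distance from $p+\mathbb Z$ of any number between $m_\ell(y)$ and $m_\ell(y+1)$. It has three properties.

- It depends only on the $n$ up atoms in $[y,y+\ell+1]$, and $|\nabla S_\ell|^2\le n/\ell^2$.
- $S_{2\ell}(y)\le\max_{y\le y'\le y+\ell}S_\ell(y')$. Indeed, $m_{2\ell}(y)$ and $m_{2\ell}(y+1)$ lie in the convex hull of $m_\ell(y),\dots,m_\ell(y+\ell+1)$.
- If $N_\uparrow\ne L$, then $\max_yS_\ell(y)=\frac12$, because $m_\ell(y+L)=m_\ell(y)+N_\uparrow-L$.

**Proposition 3.** Suppose that for all large $L$, all twists and both spins,

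$$n_j\le C_1(1+G),\qquad S_{\ell_0}(y)\le a+bG \tag{6}$$

for all $j,y$ and some fixed $\ell_0\ge2$. There is a constant $C_2$, depending only on $C_1$, such that the following holds. Put

$$a'=a+C_2(1+b)\ell_0^{-1/3}\ln\ell_0,\qquad b'=b\,(1+C_2\ell_0^{-1/3}).$$

If $a'\le1/8$, the gas is insulating with gap $(\frac12-a')/b'$.

*Proof of the charge gap.* Assume $S_\ell\le a_\ell+b_\ell G$. Take a set of at most $4\ell$ consecutive positions $y$, and choose among them with probabilities

$$\eta_y^2=\frac{e^{\lambda S_\ell(y)}}{\sum_{y'}e^{\lambda S_\ell(y')}},\qquad\lambda=\ell^{1/3}.$$

This soft maximum is the exponential mechanism of Ref. [13], used here as a weak measurement. The entropy of the distribution is at most $\ln4\ell$, so

$$\max_yS_\ell(y)\le\sum_y\eta_y^2S_\ell(y)+\lambda^{-1}\ln4\ell .$$

Its energy cost is

$$\sum_y|\nabla\eta_y|^2\le\frac{\lambda^2}4\sum_y\eta_y^2|\nabla S_\ell(y)|^2\le C\ell^{-1/3}(1+G).$$

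Apply the assumed inequality to each $\eta_y\Phi$ and use the IMS formula. This yields

$$\max_yS_\ell(y)\le a_\ell+\ell^{-1/3}\ln4\ell+b_\ell G+Cb_\ell\,\ell^{-1/3}(1+G). \tag{7}$$

By the second property, (7) also bounds $S_{2\ell}$. The errors are summable over $\ell=2^k\ell_0$.

At the last scale, $L/4<\ell\le L/2$, apply (7) to the whole ring. The result is $\max_yS_\ell(y)\le a'+b'G$. If either atom number differs from $L$, the third property gives $\frac12\le a'+b'G$.

*Proof of the flux bound.* We use Agmon's weights [14] with Herbst's argument. At the last scale, let $s={\rm dist}(m_\ell(y),p+\mathbb Z)\le S_\ell(y)$. Let $\Psi_0$ be the normalized state with $G=0$, and put $\Phi=e^{\alpha s}\Psi_0$. By (2),

$$G(\Phi)=\alpha^2\|\Phi\nabla s\|^2\le C\alpha^2\ell^{-1}\big(\|\Phi\|^2+G(\Phi)\big).$$

Thus $b'G(\Phi)\le\|\Phi\|^2/8$ for $0\le\alpha\le\alpha_*=\kappa\sqrt\ell$. In this range

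$$\partial_\alpha\ln\|\Phi\|^2=2\langle s\rangle_\Phi\le\tfrac12 .$$

Hence the event $s>3/8$ has probability at most $e^{-\alpha_*/4}$ in $\Psi_0$.

Let $\Theta$ be the staircase function with slope $4$ where ${\rm dist}(m,p+\mathbb Z)>3/8$ and slope zero elsewhere. It satisfies $\Theta(m+1)=\Theta(m)+1$. Since $m_\ell$ jumps by one when an atom crosses the origin, multiplying $\Psi_0$ by $e^{i\vartheta\Theta(m_\ell)}$ changes the twist by $\vartheta$. The energy cost is at most

$$16\vartheta^2\ell^{-2}\langle n\,\mathbf 1_{s>3/8}\rangle\le C\vartheta^2e^{-\alpha_*/8}.$$

Here we used the Cauchy-Schwarz inequality and $\langle n^2\rangle\le C\ell^2$, which follows from $N=2L$, or from (5). Doing this for both spins completes the proof. ∎

## VI. Interactions in a weak lattice

Let $h$ be $h_\infty$ or $h_0$, and fix $\delta<\varepsilon<{\rm dist}(0,{\rm spec}\,h)$. Let $P$ project onto $G\le\varepsilon$. Appendix C proves:

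**Lemma 4.** Let $L\to\infty$ and $c\to\infty$ (respectively $c\to0$), with arbitrary twists. For any normalized states in the range of $P$, the distribution of up atoms in a fixed interval converges to that of the filled first band of $h$.

We first check that $m_\ell$ locks in the filled band. The positions form a determinantal process whose kernel $\Pi$ is the band projector. This kernel decays exponentially, the process is ergodic under integer translations, and [15]

$${\rm Var}\sum_ig(x_i)=\frac12\iint|\Pi(x,y)|^2\,|g(x)-g(y)|^2\,dx\,dy .$$

The differences $m_{2\ell}(0)-m_\ell(0)$ and $m_\ell(1)-m_\ell(0)$ have zero mean. Up to constants, they are sums of this form, with $g$ of slope $O(1/\ell)$ and support of length $O(\ell)$. Their variances are therefore $O(1/\ell)$.

It follows that $m_\ell(0)$ converges in $L^2$ along dyadic $\ell$, and that its limit modulo one is translation invariant. By ergodicity this limit is a constant, which we take as $p$. Thus $\sigma_\ell:=\langle S_\ell\rangle_{\rm band}\to0$.

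*Proof of Theorem 1.* Fix a dyadic $\ell_0$. By Lemma 4, $\limsup\|S_{\ell_0}^{1/2}P\|^2\le\sigma_{\ell_0}$. We also have $S_{\ell_0}\le\frac12$ and $1-P\le G/\varepsilon$. For any $\tau>0$, the triangle inequality then gives

$$S_{\ell_0}(y)\le(1+\tau^{-1})\big(\sigma_{\ell_0}+o(1)\big)+\frac{1+\tau}{2\varepsilon}\,G .$$

Choose $\tau$ small, then $\ell_0$ large, and finally $L$ large and $c$ close to its limit. With (5), Proposition 3 gives a gap as close to $\varepsilon$ as desired.

The values of $\mu$ at which a given sector is lowest form an interval. The plateau therefore eventually contains any compact part of the gap.

Conversely, insert a wall every $\ell$ cells. By (3) and (5), this changes $E_0/L$ by $O(1/\ell)$. Convergence in the boxes then shows that the grand potential per cell tends to that of the free fermions. The latter is strictly concave in $\mu$ inside the bands, so the plateau cannot extend into them in the limit. This proves (a) and (b).

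For (c), Eq. (5) is unchanged, and Lemma 4 holds for intervals whose distance from the leads diverges. Iterate (7) in the middle half of the lattice up to $\ell\simeq M/8$, and apply the flux argument at that scale. ∎

## VII. Deep lattices

Let $V=V_l\sin^2\pi x$ and $\omega=\pi\sqrt{V_l}$. Consider boxes $\Lambda=[t_1,t_2]$ with $-t_1,t_2\in[\frac12,\frac34]$. Appendix D proves:

**Lemma 5.** There is $\kappa>0$ such that, for all large $V_l$ and all $c$, some $\mu$ with $|\mu|\le\omega/\kappa$ has the following property. In each such box, $X=K_\Lambda-E_\Lambda$ is at least $\kappa\omega(1+N)$ outside the sector $N_\uparrow=N_\downarrow=1$.

*Proof of Theorem 2.* After halving $\kappa$, Lemma 5 holds on an interval of $\mu$ of length proportional to $\omega$. It implies $N\le2+X/\kappa\omega$, and therefore

$$Q+\sum V\le C(X+\omega).$$

Lemma 1(a) then gives $N^3\le C(X+\omega)$. The argument leading to (5) now yields $n_j^3\le C(G+\omega)$, so $\langle W\rangle\le C(\langle G\rangle+\omega)^{2/3}$. Inserting this in (4), the mean of $X$ is at most $C\langle G\rangle+C\omega^{2/3}$. In particular $n_j\le C_1(1+G)$ with an absolute constant $C_1$.

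Call a cell good if it contains exactly one up atom, and that atom is within $1/64$ of the center. A bad cell requires either a wrong number sector in its box or a potential energy of order $\omega^2$. Its probability is thus at most $C(\langle G\rangle/\omega+\omega^{-1/3})$.

With $p=\frac12$, we have $S_{\ell_0}\le1/32$ whenever all the cells involved are good. Hence

$$S_{\ell_0}\le\tfrac1{32}+C\ell_0\,\omega^{-1/3}+C\ell_0\,G/\omega .$$

Choose $\ell_0$ with $2C_2\ell_0^{-1/3}\ln\ell_0\le1/32$. Then choose $V_*$ so large that $a\le1/16$ and $b\le1$. Proposition 3 gives a gap proportional to $\omega$. ∎

## VIII. Conclusions

The model proposed for the experiment of Ref. [3] is an insulator at arbitrarily large attraction, however weak the lattice. In a sufficiently deep lattice, the band insulator and the insulator of pinned pairs are connected without any closing of the charge gap. Theorem 1(c) also bounds the Josephson energy of a finite lattice between paired one-dimensional leads.

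These results have limits. For $V_l<V_*$, a compact interval of intermediate attractions is not covered. The thresholds come from compactness and have not been evaluated, so we do not claim that they include the experimental parameters. We have treated neither neutral excitations nor the finite-temperature conductance between three-dimensional reservoirs. For any remaining parameters, Proposition 3 reduces the question to the local inequality (6).

## Appendix A: Dimers

### 1. A sum of squares

Goto [16] recently proved the analogue of $Q\ge0$ in two and three dimensions by spin-reflection positivity. We need a version with remainder terms. It uses squares of cubic operators, in the spirit of Erdahl's positivity conditions [17].

Rescale to $c=2$, and write $\sigma=\pm$ for the spin. Define

$$A=1-\partial^2,\qquad g_t=e^{-tA}\delta,\qquad\xi_x=\psi_\downarrow(x)\psi_\uparrow(x)\Psi .$$

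A subscript $x$ on an orbital denotes its translate. With $d\Gamma$ denoting second quantization, $Q(\Psi)=\langle d\Gamma(A)\rangle-4\int\|\xi_x\|^2dx$.

Integrating over $t\in(0,\infty)$, we have

$$\int\|g_t\|^2dt=\tfrac14,\qquad\sum_\sigma\iint\|\psi_\sigma(Ag_{t,x})\Psi\|^2dt\,dx=\tfrac12\langle d\Gamma(A)\rangle,$$

$$\xi_x=\sum_\sigma\sigma\int\psi_{-\sigma}(g_{t,x})\,\psi_\sigma(Ag_{t,x})\Psi\,dt .$$

The last identity is the integral of $-\partial_t[\psi_\downarrow(g_{t,x})\psi_\uparrow(g_{t,x})\Psi]$. Expanding the square and using $\|\psi^\dagger(g)\xi\|^2=\|g\|^2\|\xi\|^2-\|\psi(g)\xi\|^2$ gives

$$Q(\Psi)=2\sum_\sigma\iint\Big(\big\|\psi_\sigma(Ag_{t,x})\Psi-2\sigma\psi^\dagger_{-\sigma}(g_{t,x})\xi_x\big\|^2+4\big\|\psi_\sigma(g_{t,x})\xi_x\big\|^2\Big)dt\,dx. \tag{A1}$$

In particular, $Q\ge0$.

### 2. Structure of the pairs

Write $Z_x\approx Z'_x$ if $\int\|Z_x-Z'_x\|^2dx\le CQ(\Psi)$, with $C$ independent of $N$. Uniformly bounded operators preserve this relation. For $v=\int w(t)g_t\,dt$ with $w\in L^2$, Eq. (A1) gives

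$$\psi_\sigma((Av)_x)\Psi\approx2\sigma\,\psi^\dagger_{-\sigma}(v_x)\xi_x,\qquad\psi_\sigma(v_x)\xi_x\approx0. \tag{A2}$$

Fix a nonzero $w\in C_c^\infty(0,\infty)$, and put $\alpha_x=\psi_\uparrow((Av)_x)$. Let $e\ne0$ be the component of $Av$ orthogonal to $v$. It is an orbital of the same class, so (A2) gives

$$\psi_\downarrow^\dagger(v_x)\alpha_x\Psi\approx0,\qquad\psi_\downarrow(e_x)\alpha_x\Psi\approx0 .$$

Thus $\alpha_{x+s}\alpha_x\Psi$ is approximately annihilated by both $\psi_\downarrow(e_x)$ and $\psi^\dagger_\downarrow(v_{x+s})$. Their anticommutator is

$$\langle e,v_s\rangle=-\tfrac12s^2\|e\|^2+O(s^4).$$

Hence $\alpha_{x+s}\alpha_x\Psi\approx0$, uniformly for $s_0\le|s|\le2s_0$ with a small fixed $s_0$. Applying $\psi_\downarrow(v_x)$ gives $\alpha_{x+s}\xi_x\approx0$. The same holds for the other spin.

Now apply (A2) to either factor of $\psi_\downarrow((Av)_{x+s})\alpha_x\Psi$. This vector is approximately equal to both $2\langle Av,v_s\rangle\xi_x$ and $2\langle Av,v_s\rangle\xi_{x+s}$, and the coefficient is nonzero. Any displacement is a sum of $O(1+|s|)$ such steps, so

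$$\int\|\xi_{x+s}-\xi_x\|^2dx\le C(1+s^2)\,Q(\Psi). \tag{A3}$$

Next take $w=e^{-t}$, for which $v=(A+1)^{-1}\delta$. Convolve the two relations in (A2) with $(1+A^{-1})o$ and $(A+1)o$ respectively, and use (A3). With $f=e^{-|x|}=2A^{-1}\delta$, this gives

$$\psi_\uparrow(o_x)\Psi\approx\psi^\dagger_\downarrow((f*o)_x)\xi_x,\qquad\psi_\sigma(o_x)\xi_x\approx0 \tag{A4}$$

for real $o\in C_c^\infty$. The first relation also holds for $o=\delta$.

Fix an even $o\in C_c^\infty$ with $\langle o,f*o\rangle=1$, and define $\Delta_x=\psi_\downarrow(o_x)\psi_\uparrow(o_x)$. Then $\Delta_x^2=0$. From (A3), (A4) and $\langle o',f*o\rangle=0$ we obtain

$$\Delta_x\Psi\approx\xi_x,\qquad\partial_x\Delta_x\Psi\approx0,\qquad\psi_\uparrow(x)\Psi\approx\psi^\dagger_\downarrow(f_x)\Delta_x\Psi. \tag{A5}$$

Moreover, uniformly for $|s|\le1$,

$$\psi_\uparrow(x+s)\Delta_x\Psi\approx\Delta_x\psi_\downarrow^\dagger(f_{x+s})\xi_x\approx0. \tag{A6}$$

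### 3. Proof of Lemma 1(a)

We turn (A6) into a local exclusion bound, a strategy used for Bose gases in Ref. [18]. Normalize $\Psi$. Since $A\ge1$, Eq. (A5) gives

$$N\le C\Big(\langle Q\rangle+\int\|\Delta_x\Psi\|^2dx\Big).$$

Let $I_x$ project onto configurations with an up atom within a distance $r\ge r_0$ of $x$, where $r_0$ is a large constant. Fix the remaining atoms, and regard $\Delta_x\Psi$ as a function $\eta(x)$. Choose a maximal $r$-separated set of up atoms. Around each of them, at position $z$,

$$\int_{z-2r}^{z+2r}|\eta|^2\le Cr\int_{z-1}^{z+1}|\eta|^2+Cr^2\int_{z-2r}^{z+2r}|\eta'|^2 .$$

These intervals have bounded overlap and cover the set where $I_x=1$. By (A5) and (A6),

$$\int\|I_x\Delta_x\Psi\|^2dx\le Cr^2\langle Q\rangle .$$

The term with $1-I_x$ is at most $C$ times the mean number of up atoms that have no other up atom within $r/2$. That number is at most $2R/r+1+\kappa N$. Altogether,

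$$N\le C\big(r^2\langle Q\rangle+R/r+1+\kappa N\big).$$

For small $\kappa$, the choice $r=\max(r_0,4CR/N)$ gives $\langle Q\rangle\ge\kappa'N\min(1,N^2/R^2)$. This proves the claim when $N/R$ is bounded.

For large $N/R$, positivity of $Q$ at twice the coupling gives $Q\ge-\frac12\nabla^2-N$. The Lieb-Thirring inequality $\langle-\nabla^2\rangle\ge\kappa''\int\rho^3$ [19] and Hölder's inequality then finish the proof. They also cover $c=0$. The resulting bound is invariant under rescaling.

### 4. Proof of Lemma 1(b) and (c)

Assume $n=N_\uparrow\ge N_\downarrow$. By induction, (A5) gives

$$\prod_{i=1}^n\psi_\uparrow(x_i)\Psi=\pm\prod_i\psi_\downarrow^\dagger(f_{x_i})\prod_i\Delta_{x_i}\Psi+O\big(C_n\sqrt{Q(\Psi)}\big)$$

in $L^2(dx_1\cdots dx_n)$. Indeed, each commutator met in the induction contains a factor $\langle o_{x_j},f_{x_i}\rangle\psi_\uparrow(o_{x_j})\Delta_{x_i}\Psi$. This is controlled by (A3), (A4) and the exponential decay of $f$. The other factors are controlled by $\int\|\Delta_xZ\|^2dx\le C_n\|Z\|^2$.

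If $N_\uparrow>N_\downarrow$, the product of the $\Delta$'s annihilates $\Psi$. In the original units this gives $Q\ge\kappa_Nc^2$.

Otherwise, put $\varphi_c=\langle0|\prod_i\Delta_{x_i}\Psi\rangle$. This function vanishes at collisions because $\Delta_x^2=0$. In the original units, with the sign chosen suitably,

$$\|\nabla\varphi_c\|^2\le C_nQ(\Psi),\qquad\big\|\Psi-\varphi_c(X)\det f_c(x_i-y_j)\big\|\le C_n\sqrt{Q(\Psi)}/c .$$

The operator $\Delta_x$ has range $O(1/c)$, so $\varphi_c$ inherits tightness. Rellich's theorem gives a limit $\varphi$, which also inherits any Dirichlet walls. Finally, $\varphi\det f_c-J\varphi\to0$. This is clear for smooth $\varphi$ supported away from collisions, and follows in general by density.

For (c), multiply $J\varphi$ by a fixed cutoff in the relative coordinates. The errors are exponentially small in $c$.

If $\Psi'_c$ is such a trial state for $\varphi'$, then $Q(\Psi_c-\Psi_c')\ge0$ implies

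$$\liminf Q(\Psi_c)\ge{\rm Re}\langle\nabla\varphi,\nabla\varphi'\rangle-\tfrac12\|\nabla\varphi'\|^2 .$$

Letting $\varphi'\to\varphi$ in $H^1$ gives the lower bound in (b). ∎

## Appendix B: Walls

Let $q(s)=(1/|s|-8)_+$. Summing over all atom positions $w_j$, define

$$d_t=\Big[1+\sum_jq(w_j-t)^2\Big]^{-1/2},\qquad\chi_t=d_t\Big/\Big(\int d_{t'}^2\,dt'\Big)^{1/2}.$$

Since $|q'|\le C(1+q^2)$, we have $|\nabla d_t|^2\le C$.

The points of the window at distance at least $1/[16(n+1)]$ from every atom have measure at least $1/8$. The integral of $d_t^{-2}$ over these points is at most $C(n+1)^2$. By the Cauchy-Schwarz inequality, $\int d_t^2dt\ge\kappa(n+1)^{-2}$. Finally,

$$W\le\int|\nabla d_t|^2dt\Big/\int d_t^2\,dt\le C(n+1)^2 .\qquad∎$$

## Appendix C: Low-energy states

We treat $c\to\infty$ and place the twist at $\pm L/2$. Call a sequence *tame* if $\|\Phi\|^2+G(\Phi)$ is bounded. For families $(Y_t)$, this quantity is integrated over $t$.

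### 1. Local operators

A bounded operator $B$ on the dimer Fock space of an interval $I$ acts on atoms as $J_IBJ_I^\dagger$. Insert walls outside $I$; they commute with this operator.

By (4), (5) and Lemma 1, the box part of a tame sequence lies, up to an arbitrarily small error, in the image under $J$ of finitely many box levels. On these levels $J$ factorizes over $I$ and its complement up to $o(1)$, since a dimer straddles an endpoint with vanishing probability.

On tame sequences, the map $B\mapsto J_IBJ_I^\dagger$ therefore asymptotically preserves products, the identity, inclusions of intervals and bounded continuous functions of positions. Along subsequences, expectation values converge to a state of the dimer gas with a density matrix in every bounded interval.

For $u\in C_c^\infty(I)$, let $F_I(u)$ be the Jordan-Wigner fermion annihilator of the dimers, and set

$$F(u)=(-1)^{N_\uparrow(\text{left of }I)}\,J_IF_I(u)J_I^\dagger,\qquad\|F(u)\|\le\|u\| .$$

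The string shifts $\theta_\uparrow$ by $\pi$. Let $G'\ge0$ be the operator with this shifted twist.

### 2. Currents at the walls

We claim that if $\Xi$ and $Y=(Y_t)$ are tame and $\|Y\|\to0$, then

$$G(\mathcal U\Xi,Y)-G(\Xi,\mathcal U^\dagger Y)=\int\big[\langle\Xi\nabla\chi_t,DY_t\rangle-\langle D\Xi,Y_t\nabla\chi_t\rangle\big]dt\;\to\;0. \tag{C1}$$

The term $\nabla\ln\Psi_0$ cancels in this expression, as does the gradient of any common real factor. We may therefore insert a second pair of walls further out, and use the analogue of (2) in the resulting larger box.

Split $\Xi$ into box levels above and below an energy $E$. The upper part contributes at most

$$C\big(\|W^{1/2}\Xi_{>}\|+\|W^{1/2}Y\|\big)\le CE^{-1/6}+o(1),$$

because $W^{3/2}$ is bounded by a constant times one plus the box energy.

The lower part involves finitely many box eigenvectors $\alpha_c$, with limits $\alpha$. Each is paired with a box vector $y_c$ of bounded energy and vanishing norm. The term $K(\alpha_c,\mathcal U^\dagger y_c)$ tends to zero by the eigenvalue equation.

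For the other term, note that $\chi_t$ is $C^1$ almost everywhere and symmetric in the two atoms of a dimer. Hence $\langle\alpha_c,W\alpha_c\rangle$ tends to the mean of $\frac12\int|\nabla_z\chi_t|^2dt$. By (3), $K(\mathcal U\alpha_c)\to K_\infty(\mathcal U\alpha)$.

Apply the lower bound of Lemma 1(b), with Fatou's lemma in $t$, to $\mathcal U\alpha_c+sy_c$. For every complex $s$ this gives

$$\liminf\,2\,{\rm Re}\big[sK(\mathcal U\alpha_c,y_c)\big]\ge-C|s|^2 .$$

Thus $K(\mathcal U\alpha_c,y_c)\to0$. These limits are uniform in the positions of the outer walls. Letting $E\to\infty$ proves (C1).

### 3. Equation of motion

Let $\Xi$ and $\Phi$ be unit vectors with bounded spectral support for $G'$ and $G$. Place the walls far enough from $I$ that $\chi_t$ and $W$ commute with $F(u)$.

In the resulting box, define

$$U=(K_\Lambda+\lambda)^{-1}J(K_\infty+\lambda)\,\mathbf 1_{K_\infty\le E},$$

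where $\lambda$ is a large constant. By norm resolvent convergence, $U-J$ and $K_\Lambda U-UK_\infty$ tend to zero on these levels. We let $E\to\infty$ slowly enough that this remains true, also after multiplication by $E$.

Let $k_t$ be $UF_\Lambda(u)U^\dagger$ times the string outside the box, and put

$$Y=k\,\mathcal U\Phi,\qquad Y'=k^\dagger\mathcal U\Xi .$$

These are tame, since $F_\Lambda(u)$ and its adjoint are bounded on the form domain of $K_\infty$. By part 1, they differ by $o(1)$ from $\mathcal UF(u)\Phi$ and $\mathcal UF(u)^\dagger\Xi$.

Apart from shifting the twist, $k_t$ commutes with the Hamiltonian outside the box. Inside it, $[K_\infty,F_\Lambda(u)]=-F_\Lambda(hu)$. Therefore

$$G'(\mathcal U\Xi,Y)-G(Y',\mathcal U\Phi)=-\langle\Xi,F(hu)\Phi\rangle+o(1).$$

By (2), $\mathcal U^\dagger Y$ is tame. Apply (3) to $\mathcal U\mathcal U^\dagger Y$ and (C1) to the remainder $Y-\mathcal U\mathcal U^\dagger Y$. This gives

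$$G'(\mathcal U\Xi,Y)=\langle(G'+W)\Xi,F(u)\Phi\rangle+o(1).$$

The limit in the $W$ term is justified by the third-moment bound (5). The same argument applies to $Y'$, and the two $W$ terms cancel. We obtain

$$\big\langle\Xi,\big[G'F(u)-F(u)G+F(hu)\big]\Phi\big\rangle\to0. \tag{C2}$$

Since the sequences were arbitrary, (C2) holds in operator norm between bounded spectral subspaces.

### 4. Proof of Lemma 4

The seminorm $\mathcal M(u)=\limsup\|F(u)P\|\le\|u\|$ extends to $L^2$. Put $T=\mathbf 1_{G'\le E}F(u)P$. For $\Omega>\varepsilon$, Eq. (C2) gives

$$(G'+\Omega)T-TG=-\mathbf 1_{G'\le E}\,F\big((h-\Omega)u\big)P+o(1).$$

The left side has norm at least $(\Omega-\varepsilon)\|T\|$. We may let $E\to\infty$, because $F(u)\Phi$ is within $o(1)$ of the tame sequence $\mathcal U^\dagger Y$. Hence

$$\mathcal M(u)\le\frac{\mathcal M((h-\Omega)u)}{\Omega-\varepsilon},$$

and by density this holds for all $u$ in the domain of $h$.

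If $u$ has spectral support in $|h-\Omega|\le(\Omega-\varepsilon)/2$, iteration gives $\mathcal M(u)=0$. Such vectors span a dense subspace of the bands above the gap. The adjoint argument gives the same conclusion for $F(u)^\dagger$ with $u$ in the first band.

In every limit state, the first band is therefore full and all other bands are empty. This determines the state.

For $c\to0$, the same proof applies with $J=1$, $F=\psi_\sigma$ and $G'=G$. ∎

## Appendix D: A single well

### 1. Energy of several atoms in a trap

Consider $Q+\sum x^2$ on the line, with coupling $\bar c\in[0,\infty]$. Let $e_2$ be the ground energy of one up and one down atom. We claim that $N$ atoms have energy at least $Ne_2/2$, with strict inequality for $N\ge3$ and for two equal spins.

For $\bar c=0$ and $\bar c=\infty$, this follows from the oscillator levels. Otherwise, let $\Psi$ be a real normalized ground state. Let $\sum_j\lambda_j|u_j\rangle\langle u_j|$, with $\lambda_j>0$, be the average of its two one-body density matrices, and let $Z$ be the square root of this operator.

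Repeat the argument of Appendix A with

$$g=\sum_je^{-t/\sqrt{\lambda_j}}\,u_j(x)\,u_j .$$

The limit $t\to0$ again holds in $H^1$, by dominated convergence in the sum over $j$. Now

$$2\int\|g\|^2dt=\sum_\sigma\int\|\psi_\sigma(\partial_tg)\Psi\|^2dt=Z(x,x).$$

The Cauchy-Schwarz inequality gives

$$\|\xi_x\|^2=-\sum_\sigma\sigma\int\big\langle\psi^\dagger_{-\sigma}(g)\xi_x,\psi_\sigma(\partial_tg)\Psi\big\rangle\,dt\le\|\xi_x\|\,Z(x,x).$$

The energy of $\Psi$ is thus at least the two-body energy of the kernel $Z(x,y)$. The latter is at least $e_2\,{\rm Tr}Z^2=Ne_2/2$.

Suppose that equality holds and $N>0$. Then $Z$ is proportional to the positive two-body ground state, so its top eigenvalue is simple and $u_0>0$. Equality above also forces, for almost every $x$ and $t$,

$$\psi_\sigma(g)\xi_x=0,\qquad-\psi_\uparrow(\partial_tg)\Psi=\psi_\downarrow^\dagger(g)\,\xi_x/Z(x,x).$$

Letting $t\to\infty$ shows that

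$$\xi_x/Z(x,x)=\lambda_0^{-1/2}\,\psi_\downarrow(u_0)\psi_\uparrow(u_0)\Psi .$$

This nonzero vector is independent of $x$. It is annihilated by $\psi_\sigma(g)$ for almost all $x$ and $t$, and hence by every $\psi_\sigma(u_j)$. It is therefore proportional to the vacuum, so $N_\uparrow=N_\downarrow=1$. This proves the claim.

### 2. Proof of Lemma 5

If the lemma failed, there would be a sequence with $V_l\to\infty$ along which no fixed $\kappa$ works. Pass to a subsequence with $c/\sqrt\omega\to\bar c\in[0,\infty]$. Rescale lengths by $\omega^{-1/2}$ and energies by $\omega$.

The potential tends to $x^2$ and is bounded below by a multiple of $x^2$ in the box. In each sector, the ground energy therefore converges to that of the trap, uniformly in $\Lambda$. For $\bar c=\infty$ this is Lemma 1(b) and (c).

Large atom numbers are controlled uniformly. If the rescaled energy of $Q+\sum V$ is at most $BN$, then on average all but $\kappa N$ atoms lie in an interval of length $C\sqrt B$. Lemma 1(a) then bounds $N$ in terms of $B$.

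Choose $\mu=\nu\omega$, with $\nu$ slightly above $e_2/2$. The limiting grand energy of one pair is $e_2-2\nu<0$. The vacuum and the one-atom sectors lie strictly higher, the latter at no less than $(e_2-2\nu)/2$.

By part 1, the remaining sectors with bounded $N$ have positive grand energy once $\nu$ is close enough to $e_2/2$. For large $N$, the grand energy is at least $N$. The lemma thus holds along the subsequence with a fixed $\kappa$, which is a contradiction. ∎
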